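\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ic}{\mathcal{I}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tG}{\widetilde G}
\newcommand{\Hdg}{\mathit{Hdg}}

\begin{document}

\title{Noether-Lefschetz theory and N\'eron-Severi group of singular hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a very general hypersurface containing an arbitrary closed subscheme $Z$ of a complex projective variety of dimension $2r+1\geq 3$. With no smoothness assumption, and under the natural Hodge-theoretic hypothesis, we give generators and relations for the integral Hodge classes in $H_{2r}(X;\bZ)$, provided that the equations of $Z$ of lower degree cut out a set of dimension at most $r+1$. In a smooth complete intersection this determines the N\'eron-Severi group $NS_r(X)$. The result extends to linear systems, and for these the bound $r+1$ cannot be raised. For $Z$ of any dimension and $X$ of large degree we determine $NS_r(X)$ up to finite index.

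\bigskip\noindent {\it Keywords}: Noether-Lefschetz theory, N\'eron-Severi group, Borel-Moore homology, monodromy, Pfister forms.

\medskip\noindent {\it MSC2020}: 14C25, 14C30, 14C20, 14D05, 14M10.
\end{abstract}

\maketitle

\section{Introduction}

For a complex projective scheme $X$ of dimension $m=2r\geq 2$, let $NS_r(X)$ be the image of the cycle map $A_r(X)\to H_m(X;\bZ)$. By the Noether-Lefschetz Theorem \cite{SGA}, this group is spanned by the class $H_X^r$ of a linear section when $X\subset\Ps^{m+1}$ is very general of degree at least $2+2/r$. Lopez \cite{Lopez} computed it for very general surfaces containing a smooth curve. Di Gennaro and Franco, building on \cite{OS} and \cite{DGF1}, considered a very general hypersurface $X$ of degree $d$ containing a subscheme $Z$ of a smooth complete intersection $Y$. They assume that $\ic_{Z,Y}(d-1)$ is globally generated, that $X$ is smooth, and that $h^{i,m-i}(X)\neq0$ for some $i\neq r$. Then $NS_r(X)$ is freely generated by $H_X^r$ and the $r$-dimensional components of $Z$ (\cite{DGF2}, Theorem 1.1). In \cite{DGF3} and \cite{DGF4} they allow any smooth projective $Y$, still with $X$ smooth. Smoothness of $X$ forces $\dim Z\leq r$ and excludes most singular $Z$. For singular $X$ the results we know concern divisors: see Brevik and Nollet \cite{BN} for normal surfaces with base locus in $\Ps^3$, and \cite{RS}, \cite{Ji} for sections of normal threefolds.

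We remove the smoothness assumption for every $r$, and we enlarge the range of degrees. Let $Y$ be an irreducible projective variety of dimension $m+1=2r+1\geq 3$, let $\Lambda$ be a linear system of Cartier divisors on $Y$, and let $\varphi$ be the associated rational map. We say that $\Lambda$ is \emph{small outside} a closed subset $B\subsetneq Y$ if $B$ contains the base locus and
\begin{equation}\label{small}
\dim\,\{(y,y')\in (Y\backslash B)^2\,:\, y\neq y',\ \varphi(y)=\varphi(y')\}\leq m.
\end{equation}
Such a $B$ exists exactly when $\varphi$ is birational onto its image. The main example is $\Lambda=|H^0(Y,\ic_{Z,Y}(d))|$, with $B\neq Y$ containing the base locus of $|H^0(Y,\ic_{Z,Y}(d-1))|$. Here $\varphi$ is injective on $Y\backslash B$, as one sees by multiplying the equations of degree $d-1$ by linear forms.

Write $P_j(T)$ for the part of lowest weight $-j$ in $H_j(T;\bQ)$. Let $\Hdg_k(T)\subseteq H_{2k}(T;\bZ)$ be the group of classes whose rational image is a Hodge class of $P_{2k}(T)$; it contains $NS_k(T)$. For a general $X\in\Lambda$ put $W:=X\cap B$ and
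$$
V:=P_m(X)\big/\big(g\,P_{m+2}(Y)+i_*P_m(W)\big),
$$
where $g$ is the Gysin map and $i_*$ is the push-forward. The Hodge structure $V$ does not depend on $B$ (Lemma \ref{lef}), and it replaces the vanishing cohomology. We say that $V$ is \emph{of Tate type} if it consists of Hodge classes, and that $\Lambda$ is \emph{exceptional} if $V$ is nonzero and of Tate type. When $Y$ is a smooth complete intersection and $\dim W\leq r$, the system is not exceptional as soon as $h^{i,m-i}(H^m(X))\neq 0$ for some $i\neq r$. This is the hypothesis of \cite{DGF2}.

\begin{theorem}\label{thm1}
Let $Y\subseteq\Ps^N$ be a smooth complete intersection of dimension $2r+1\geq3$, and let $Z\subsetneq Y$ be any closed subscheme. Suppose that $\ic_{Z,Y}(\delta)$ is globally generated, with $\delta\geq 1$. Let $d\geq\delta+1$, assume that $\Lambda=|H^0(Y,\ic_{Z,Y}(d))|$ is not exceptional, and let $X\in\Lambda$ be very general.

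(a) The subgroup $\bZ H^r_X+i_*NS_r(Z)$ has finite index in $NS_r(X)$.

(b) If $\dim Z\leq r+1$, then $NS_r(X)=\Hdg_r(X)$, and this group is the quotient of $\bZ H_X^r\oplus NS_r(Z)$ by the relations
$$
\frac{\deg T}{\deg Y}\,H_X^r=d\,H\cap[T],
$$
one for each $(r+1)$-dimensional component $T$ of $Z_{\rm red}$.

(c) If $\dim Z\leq r$, then $NS_r(X)$ is freely generated by $H^r_X$ and the $r$-dimensional components of $Z_{\rm red}$.
\end{theorem}

\noindent Part (b) covers every $Z$ of codimension at least two when $r\leq 2$. For any $r$, part (b) applies if $\dim {\rm Sing}\,X\leq2$, and part (c) applies if $X$ has isolated singularities (Remark \ref{sing}). Theorem \ref{thm1} is a special case of the next result, in which $Y$ may be singular and no degree bound appears.

\begin{theorem}\label{thm2}
Let $Y$ be an irreducible projective variety of dimension $m+1=2r+1\geq3$, and let $\Lambda$ be small outside $B$. Let $X\in\Lambda$ be very general, and put $W:=X\cap B$.

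(a) Assume $\dim B\leq r+1$. Then the sequence
$$
H_{m+2}(B;\bZ)\xrightarrow{(i_*,-g)}\Hdg_{r+1}(Y)\oplus NS_r(W)\xrightarrow{g+i_*}\Hdg_r(X)\to0
$$
is exact if and only if $\Lambda$ is not exceptional. In that case $\Hdg_{r+1}(Y)=NS_{r+1}(Y)$ implies $\Hdg_r(X)=NS_r(X)$.

(b) Assume that $B$ is the base locus, of any dimension, and that $\Lambda$ is not exceptional. Then $g\,NS_{r+1}(Y)+i_*NS_r(B)$ has finite index in $NS_r(X)$.
\end{theorem}

\noindent For instance, let $Y$ be a smooth complete intersection and $Z\subseteq B:=G_1\cap\dots\cap G_r$, where the $G_l$ are hypersurfaces of degree $<d$. Let $X$ be very general of degree $d$ containing $Z$, with $\dim X\cap B=r$. Outside the exceptional case, $NS_r(X)$ is generated by $H^r_X$ and the components of $X\cap B$, with one relation $X\cdot T=(\deg T/\deg Y)H^r_X$ for each component $T$ of $B$. In the versions of Lopez's theorem in \cite{DGF2} and \cite{DGF4}, $X$ and the $G_l$ are smooth and have distinct degrees. Neither condition is needed here.

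In large degree the Hodge-theoretic hypothesis is automatic, however singular $Z$ is.

\begin{theorem}\label{thm3}
Let $Y$, $Z$ and $d\geq\delta+1$ be as in Theorem \ref{thm1}, with $Z$ of codimension at least two, but suppose that $\Lambda$ is exceptional. Then $Y$ is a linear space, a quadric, an intersection of two quadrics or a cubic threefold. If $d\geq\delta+2$, then $Y=\Ps^{2r+1}$, $d=\delta+2$, and either $X$ is a cubic surface or $H^0(Y,\ic_{Z,Y}(\delta))$ consists of polynomials in two fixed linear forms.
\end{theorem}

\noindent So no exception occurs for $d\geq\delta+3$, and cubic surfaces containing a line show that this bound is sharp. Finally, one may hope that the integral statement in Theorem \ref{thm2} holds for $B$ of any dimension. This fails in the first possible case, $r=2$ and $\dim B=r+2$.

\begin{theorem}\label{thm4}
On $\Ps^5$ there is a non-exceptional linear system $\Lambda$ of degree $12$, small outside a union $B$ of three quadrics, such that for general $X\in\Lambda$
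$$
NS_2(X)\not\subseteq \bZ H^2_X+i_*H_4(X\cap B;\bZ).
$$
For the system $B+\Lambda$, the index in Theorem \ref{thm2}, (b), is greater than one.
\end{theorem}

\noindent This example is not of the special form considered in Theorem \ref{thm1}. We do not know whether the index in Theorem \ref{thm1}, (a), can exceed one when $\dim Z\geq r+2$.

Our method is to work on $Y\backslash B$, so that the singularities along $B$ need not be analyzed. The obstruction to extending a Hodge class across $B$ is a torsion element of $H_{m+1}(B;\bZ)$, and this group has no torsion when $\dim B\leq r+1$. The Lefschetz Theorem for open varieties was already applied to this problem in \cite{DGF3} and \cite{DGF4}. Other borrowed ideas are credited where they are used.

\section{Preliminaries}

\begin{notations}\label{not1}
(i) $H_j(T)$ denotes Borel-Moore homology with integer coefficients (\cite{Fulton}, \S19.1). For $T'\subseteq T$ closed there is an exact sequence
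\begin{equation}\label{loc}
\dots\to H_j(T')\xrightarrow{i_*} H_j(T)\to H_j(T\backslash T')\xrightarrow{\partial}H_{j-1}(T')\to\cdots.
\end{equation}
If $\dim T\leq k$, then $H_{2k}(T)$ is freely generated by the $k$-dimensional components of $T$. For smooth $T$ we identify Borel-Moore homology with cohomology.

(ii) The mixed Hodge structure $H_j(T;\bQ)$ has weights $\geq -j$. Its part $P_j(T)$ of weight $-j$ is polarizable, hence semisimple. The maps in (\ref{loc}) are morphisms of mixed Hodge structures, hence strict for the weights (\cite{Deligne}, \cite{PS}). Therefore $\partial$ kills $P_j(T\backslash T')$, and we have an exact sequence
\begin{equation}\label{pure}
P_j(T')\to P_j(T)\to P_j(T\backslash T')\to0.
\end{equation}

(iii) Let $Y$, $\Lambda$, $B$ be as in Theorem \ref{thm2}, with $B$ of any dimension. For $X\in\Lambda$ and $T\subseteq Y$ locally closed, cap product with the class of $X$ in $H^2(Y,Y\backslash X;\bZ)$ gives the Gysin map $g:H_{j+2}(T)\to H_j(X\cap T)$. It commutes with (\ref{loc}), is a morphism of mixed Hodge structures up to a Tate twist, and acts on cycle classes as intersection with the Cartier divisor $X$. If $T\subseteq X$, it is cap product with $c_1(\mathcal O_Y(X))$.

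(iv) Put $U:=Y\backslash B$, $X^\circ:=X\cap U$ and
$$
Q(U):={\rm Coker}\,\big(g:H_{m+2}(U)\to H_m(X^\circ)\big).
$$
Let $\Ps$ be the target of $\varphi$. Condition (\ref{small}) is preserved when $U$ is replaced by a nonempty open subset.
\end{notations}

\begin{lemma}\label{div}
If $\dim T\leq k+1$, then $H_{2k+1}(T)$ is torsion free. If moreover $k\geq 1$, then $\Hdg_k(T)=NS_k(T)$.
\end{lemma}

\begin{proof}
By universal coefficients, the torsion of $H_{2k+1}(T)$ is isomorphic to that of $H_c^{2k+2}(T;\bZ)$, which is a free group.

Choose a closed subset $T'$ of dimension $\leq k$ such that $T'':=T\backslash T'$ is empty, or smooth and quasi-projective of pure dimension $k+1$. Since $H_{2k}(T')$ is spanned by cycles, it suffices to show that any $\zeta\in\Hdg_k(T'')$ is algebraic. Let $\overline T$ be a smooth projective compactification of $T''$, with boundary $D$. The class $\partial\zeta\in H_{2k-1}(D)$ is torsion by Notations \ref{not1}, (ii), so it is zero by the first assertion. Thus $\zeta$ lifts to $H_{2k}(\overline T)=H^2(\overline T;\bZ)$. The kernel of the restriction to $T''$ is spanned by divisors, so the lift has type $(1,1)$. It is algebraic by the Lefschetz $(1,1)$ Theorem.
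\end{proof}

Part (a) below is a form of the Lefschetz Theorem of Goresky and MacPherson (\cite{GM}, II.1.2). Since $T$ may be singular, we include the usual sheaf-theoretic proof.

\begin{lemma}\label{lef}
Fix a closed subset $T\subseteq U$ and a nonempty open subset $U'\subseteq U$. Put $e:=m+1$ if $T=U$, and $e:=m$ otherwise. For general $X\in\Lambda$:

(a) $g:H_{j+2}(T)\to H_j(X\cap T)$ is bijective for $j\geq e$, and injective with torsion free cokernel for $j=e-1$;

(b) the restriction $Q(U)\to Q(U')$ is injective;

(c) $V$ is the image of $P_m(X)$ in $Q(U)\otimes\bQ$, and does not depend on $B$.
\end{lemma}

\begin{proof}
(a) By (\ref{small}) we have $\dim T\times_{\Ps}T\leq e$. Where $R^i\varphi_!\bZ_T$ is nonzero, the fibres of $\varphi|_T$ have dimension at least $i/2$. Hence the support of this sheaf has dimension at most $e-i$. Let $\iota:\Pi\to\Ps$ be the hyperplane corresponding to $X$, and put $A:=\Ps\backslash\Pi$. By Artin's theorem, a constructible sheaf on an affine variety has no cohomology above the dimension of its support (\cite{Dimca}, \S4.1). So $H^l(A,R\varphi_!\bZ_T)=0$ for $l>e$.

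Let $K:=R\varphi_*\omega_T$ be the Verdier dual of $R\varphi_!\bZ_T$, where $\omega$ denotes the dualizing complex. By duality and universal coefficients, $H^l_c(A,K)$ is zero for $l<-e$ and torsion free for $l=-e$. A general $\Pi$ is transverse to a Whitney stratification adapted to $K$, so its class induces an isomorphism $\iota^*K\cong\iota^!K[2]=R\varphi_*\omega_{X\cap T}[2]$. The cohomology sequence of $(\Ps,\Pi)$ now reads
$$
H_c^{-j-2}(A,K)\to H_{j+2}(T)\xrightarrow{g}H_j(X\cap T)\to H_c^{-j-1}(A,K),
$$
and (a) follows.

(b) Apply (a) to $T=U\backslash U'$. Let $\alpha\in H_m(X^\circ)$ restrict to $g\beta$, with $\beta\in H_{m+2}(U')$. Then $g\partial\beta=0$ in $H_{m-1}(X\cap T)$, so $\partial\beta=0$, and $\beta$ extends to some $\beta_1\in H_{m+2}(U)$. The class $\alpha-g\beta_1$ comes from $H_m(X\cap T)=gH_{m+2}(T)$. Hence $\alpha\in gH_{m+2}(U)$.

(c) By (\ref{pure}), $V=P_m(X^\circ)/gP_{m+2}(U)$. This embeds in $Q(U)\otimes\bQ$ by strictness. By (b), $V$ does not change when $B$ is enlarged, and two choices of $B$ can be compared with their union.
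\end{proof}

\begin{notations}\label{not2}
We call $U$ \emph{good} if it is smooth and $\varphi|_U$ is an embedding. Good open sets exist, and by Lemma \ref{lef} any of them computes $V$. Given a good $U$, let $\tY$ be a smooth projective compactification to which $\varphi$ extends, and let $\tX\subset \tY$ be the inverse image of the hyperplane corresponding to $X$. By Bertini's theorems, a general $\tX$ is a smooth connected compactification of $X^\circ$. Over a dense open subset $\Lambda^0\subseteq\Lambda$ the pairs $(\tX,X^\circ)$ form a topological fibre bundle. There $V$ is a quotient of the polarizable variation of Hodge structure $H^m(\tX;\bQ)$, up to a twist. Its kernel is spanned by the classes coming from $\tY$ and those supported on $\tX\backslash X^\circ$. As a representation of $\pi:=\pi_1(\Lambda^0)$, $V$ is self-dual and is a direct summand of the semisimple representation $H^m(\tX;\bQ)$ (\cite{Deligne}, 4.2.6).
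\end{notations}

For hyperplane sections of a variety with isolated singularities, the next theorem is due to Di Gennaro and Franco (\cite{DGF1}, Theorem 3.1). It is closely related to Brylinski's results on the Radon transform \cite{Bry}. We give a direct proof using the fibre square of the universal family, a device taken from Voisin \cite{Voisin}.

\begin{theorem}\label{irr}
The representation $V\otimes\bC$ of $\pi$ is zero or irreducible. If $\Lambda$ is not exceptional and $X$ is very general, then $V$ contains no nonzero Hodge class.
\end{theorem}

\begin{proof}
Take $U$ good. Since $V$ is semisimple and self-dual, the first assertion amounts to $\dim(V\otimes V)^\pi\leq1$. Let $\xi\in(V\otimes V)^\pi$, and lift it to an invariant class
$$
\tilde\xi\in H^m(\tX;\bQ)^{\otimes2}\subseteq H^{2m}(\tX\times\tX;\bQ).
$$
By the Global Invariant Cycle Theorem (\cite{Deligne}, 4.1.1), $\tilde\xi$ is the restriction of a class of lowest weight $2m$ on the total space $\mathcal F$ of the family $\{\tX_t\times\tX_t\}_{t\in\Lambda^0}$.

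Let $C$ be the complement of the diagonal in $U\times U$, and put
$$
\mathcal P:=\{(y,y',t)\in C\times\Lambda\,:\,y,y'\in X_t\}.
$$
This is a projective bundle over $C$, because $\varphi|_U$ is injective. Its part over $\Lambda^0$ is open both in $\mathcal P$ and in $\mathcal F$. Restrict our class to this part and, by (\ref{pure}), extend it to a class of weight $2m$ on $\mathcal P$. The extension has the form $\sum c_ih^i$, where $h$ is the hyperplane class of $\Lambda$ and the $c_i$ are classes of lowest weight on $C$. By (\ref{pure}) again, $c_0$ extends to some $c\in H^{2m}(U\times U;\bQ)$.

Since $h$ vanishes on the fibres over $\Lambda$, the classes $\tilde\xi$ and $c$ agree on the complement of the diagonal $\Delta$ in $X^\circ\times X^\circ$. As $\Delta$ is irreducible of dimension $m$, we get $\tilde\xi=c+\lambda[\Delta]$ on $X^\circ\times X^\circ$ for some $\lambda\in\bQ$. Take K\"unneth components of bidegree $(m,m)$ and project them to
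$$
\big(H^m(X^\circ;\bQ)/H^m(U;\bQ)\big)^{\otimes 2}\supseteq V\otimes V.
$$
The class $c$ goes to zero. So $\xi$ is a multiple of the image of $[\Delta]$, which proves the first assertion.

The locus where a given flat class is Hodge is algebraic \cite{CDK}, and there are countably many such loci. So a Hodge class at a very general point remains Hodge under parallel transport. These classes form a subrepresentation of $V$, which is zero unless $\Lambda$ is exceptional.
\end{proof}

\begin{theorem}\label{thma}
Let $\Lambda$ be small outside $B$, of any dimension, and let $X\in\Lambda$ be very general.

(a) The sequence $H_{m+2}(B)\xrightarrow{(i_*,-g)}H_{m+2}(Y)\oplus H_m(W)\xrightarrow{g+i_*}H_m(X)$ is exact.

(b) If $\Lambda$ is not exceptional, every $\alpha\in\Hdg_r(X)$ has a positive multiple in the image of $g+i_*$. If moreover $H_{m+1}(B)$ is torsion free, then $\alpha$ itself lies in this image.
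\end{theorem}

\begin{proof}
(a) The composite is zero. Suppose $g\gamma+i_*\zeta=0$. Restricting to $X^\circ$ and using Lemma \ref{lef}, (a), we find $\gamma|_U=0$, so $\gamma$ comes from $H_{m+2}(B)$. We may therefore assume $\gamma=0$. Then $\zeta=\partial\theta$ for some $\theta\in H_{m+1}(X^\circ)$. By the same lemma, $\theta=g\theta'$ with $\theta'\in H_{m+3}(U)$. The class $-\partial\theta'\in H_{m+2}(B)$ maps to $(0,\zeta)$.

(b) By Theorem \ref{irr}, the image of $\alpha$ in $V\subseteq Q(U)\otimes\bQ$ is zero. Since $Q(U)$ is torsion free, $\alpha|_{X^\circ}=g\beta$ for an integral class $\beta\in H_{m+2}(U)$. The map $g$ is injective and strict, so the rational image of $\beta$ lies in $P_{m+2}(U)$. Hence $\partial\beta\in H_{m+1}(B)$ has finite order, say $k$. Then $k\beta$ extends to some $\gamma\in H_{m+2}(Y)$, and $k\alpha-g\gamma$ comes from $H_m(W)$.
\end{proof}

\section{Proof of the main results}

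For Theorems \ref{thm3} and \ref{thm4} we need some criteria ensuring that $V$ is not of Tate type. They are not used for Theorems \ref{thm1} and \ref{thm2}.

\begin{notations}\label{not3}
Let $U$ be good. We call a member $X_0\in\Lambda$ \emph{indefinite in $U$} if the smooth locus of the scheme $X_0\cap U$ contains two compact topological $m$-cycles which are homologous to zero in $U$ and have self-intersections of opposite signs. Here we use ordinary homology with rational coefficients.

We will use the following fact. Suppose that a complex manifold submerses onto a disc, and that a hypersurface in it does so along a compact cycle of its central fibre. Lifting vector fields moves the cycle to the nearby fibres of the hypersurface. This preserves intersection numbers, and also the property of bounding in the ambient fibre. In particular, being indefinite in $U$ is an open condition for the classical topology of $\Lambda$.
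\end{notations}

\begin{lemma}\label{crit}
Keep Notations \ref{not2}.

(a) If $H^0(\tY,K_{\tY}+\tX)\neq0$, then $V$ is not of Tate type.

(b) $V$ is not of Tate type if and only if some member of $\Lambda$ is indefinite in $U$. In that case a general member is indefinite in $U$.
\end{lemma}

\begin{proof}
(a) Since $\tX$ moves, $h^0(K_{\tY}+\tX)>h^0(K_{\tY})$. Taking a residue, we get a nonzero holomorphic $m$-form $\omega$ on $\tX$ whose push-forward to the cohomology of $\tY$ is zero. Classes supported on $\tX\backslash X^\circ$ have no $(m,0)$-part. So if $\omega$ vanished in $V\otimes\bC$, it would come from $\tY$. The projection formula would then give $\int\omega\wedge\overline\omega=0$, which is absurd.

(b) By openness it is enough to consider a general $X$. Let $N(U)$ be the kernel of the map from the ordinary rational $m$-th homology of $X^\circ$ to that of $U$. It is dual to $Q(U)\otimes\bQ$. For $U'\subseteq U$ the map $N(U')\to N(U)$ preserves intersection numbers, and it is onto by Lemma \ref{lef}, (b). So we may assume that $U$ is disjoint from an ample divisor of $\tY$.

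The image $E$ of $N(U)$ in $H^m(\tX;\bQ)$ is the orthogonal complement of the kernel of $H^m(\tX;\bQ)\to V$. Thus $E$ is a subvariation of Hodge structure dual to $V$. Its classes are primitive, as they are represented by cycles missing an ample divisor. So the intersection form polarizes $E$, up to sign.

If $V$ is of Tate type, the form is definite on $E$ by the Hodge-Riemann relations, and $X$ is not indefinite. Conversely, suppose that $X$ is not indefinite. The form on $E$ is then semidefinite and nondegenerate, hence definite, so the monodromy on $E$ is finite. By the Theorem of the Fixed Part (\cite{Deligne}, 4.1.2), applied on a finite cover of $\Lambda^0$, the Hodge components of $E\otimes\bC$ are flat. They are therefore subrepresentations. By Theorem \ref{irr} at most one of them is nonzero, and by Hodge symmetry it has type $(r,r)$.
\end{proof}

The next lemma lowers the dimension by two. Induction through the double locus of a reducible member goes back to \cite{OS}.

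\begin{lemma}\label{susp}
Let $r\geq2$, and let $U$ be good. Let $x,y$ be regular functions on $U$ such that $xy=0$ is the equation in $U$ of a member of $\Lambda$. Assume that $U':=\{x=y=0\}$ is nonempty and irreducible, and that $dx\wedge dy\neq0$ along it. Let $\Lambda'$ be the restriction of $\Lambda$ to the closure of $U'$, with Hodge structure $V'$. If $V'$ is not of Tate type, neither is $V$.
\end{lemma}

\begin{proof}
The equation $xy$ trivializes the line bundle of $\Lambda$ on $U$. Let $f$ be the equation of a general member, and put $X':=U'\cap\{f=0\}$. The equations $x=\epsilon s$, $y=\epsilon t$ define a smooth family in $U\times\bC^2$, with parameter $\epsilon\in\bC$. Its fibre is $U$ for $\epsilon\neq0$ and $U'\times\bC^2$ for $\epsilon=0$. For $\epsilon\neq0$ the hypersurface $st=f$ is the member $xy=\epsilon^2f$ of $\Lambda$. For $\epsilon=0$ it is a smooth variety $D\subset U'\times\bC^2$.

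Let $c$ be a compact $(m-2)$-cycle of $X'$ with $c=\partial b$ in $U'$. We construct a compact $m$-cycle in $D$ which bounds in $U'\times\bC^2$ and has self-intersection $\pm\,c\cdot c$, with a sign independent of $c$. By Lemma \ref{crit}, (b), and Notations \ref{not3}, this proves the lemma.

Consider the proper map
$$
p:D\to U'\times\bR,\qquad (u,s,t)\mapsto(u,|s|^2-|t|^2).
$$
It is the quotient by the circle action $(s,t)\mapsto(e^{i\theta}s,e^{-i\theta}t)$. Its fibres are points over $X'\times\{0\}$ and circles elsewhere. So the inverse image of a semialgebraic $(m-1)$-chain with boundary in $X'\times\{0\}$ is an $m$-cycle, whose class depends only on the relative class of the chain. Put $\Sigma:=p^{-1}(b\times\{0\})$. It bounds in $U'\times\bC^2$, since its projection to $U'$ has dimension at most $m-1$.

Let $c'$ be a cycle of $X'$ homologous and transverse to $c$. Obtain $b'$ by adding to $b$ a homology from $c$ to $c'$ in $X'$. With suitable orientations, $\Sigma$ is homologous to both
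$$
p^{-1}\big(b\times\{1\}\cup c\times[0,1]\big)\quad\text{and}\quad p^{-1}\big(b'\times\{-1\}\cup c'\times[-1,0]\big).
$$
These cycles meet only at the points of $c\cap c'$ with $s=t=0$. Near such a point $D$ looks like $X'\times\bC^2$, and the two cycles are $c\times\{t=0\}$ and $c'\times\{s=0\}$. Hence $\Sigma\cdot\Sigma=\pm\,c\cdot c$.
\end{proof}

\begin{proposition}\label{quad}
Let $Y\subseteq\Ps^N$ be irreducible of dimension $2r+1\geq3$. Let $M$ be a linear system on $Y$ whose general member has a component of degree at least two not contained in the base locus. If $\Lambda$ contains all sums of a member of $M$ and a quadric section, then $V$ is not of Tate type.
\end{proposition}

\begin{proof}
Suppose $r\geq2$. Fix $G\in M$, a linear form $z$, and a good $U$ on which $Gz\neq0$. For general linear forms $x,y$, apply Lemma \ref{susp} to the functions $x/z$, $y/z$ and the member $Gxy$. By Bertini's theorems the hypotheses pass to $Y\cap\{x=y=0\}$. So we may assume $r=1$.

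Choose a resolution $\tY\to Y$ on which the moving parts of $\Lambda$ and $M$ are base point free, with general members $\tX$ and $\tG$. Let $H$ be the pull-back of the hyperplane class. Then $\tX-\tG-2H$ is linearly equivalent to an effective divisor. The smooth surface $\tG$ has a component $S$ mapping birationally onto a surface of degree at least two. Let $C\subset S$ be a general hyperplane section. By Kawamata-Viehweg vanishing, $H^1(K_{\tY}+2H)=0$ and $H^1(K_S+H)=0$. So both maps
$$
H^0(K_{\tY}+\tG+2H)\to H^0(K_S+2H)\to H^0(K_C+H)
$$
are onto. The last space has dimension ${\rm genus}(C)-1+H\cdot C\geq1$. Now apply Lemma \ref{crit}, (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(a) The group $H_{m+2}(B)$ is spanned by cycles. So the first map takes values in $\Hdg_{r+1}(Y)\oplus NS_r(W)$, and exactness in the middle follows from Theorem \ref{thma}, (a).

Suppose that $\Lambda$ is not exceptional, and let $\alpha\in\Hdg_r(X)$. By Lemma \ref{div}, $H_{m+1}(B)$ is torsion free. By Theorem \ref{thma}, (b), we can write $\alpha=g\gamma+i_*\zeta$ with integral $\gamma$ and $\zeta$. By strictness and semisimplicity, $\alpha$ is also, over $\bQ$, the image of a pair of Hodge classes in $P_{m+2}(Y)\oplus P_m(W)$. By Theorem \ref{thma}, (a), this pair differs from $(\gamma,\zeta)$ by the image of an element of $H_{m+2}(B;\bQ)$, hence by algebraic classes. So $\gamma\in\Hdg_{r+1}(Y)$ and $\zeta\in\Hdg_r(W)$. Finally $\Hdg_r(W)=NS_r(W)$ by Lemma \ref{div}.

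If $\Lambda$ is exceptional, a nonzero element of $V$ lifts to a Hodge class of $P_m(X)$. An integral multiple of this lift is not in the image of $g+i_*$, so the sequence is not exact.

(b) Here $W=B$. Let $\mathcal X\subset Y\times\Lambda$ be the universal divisor, and shrink $\Lambda^0$ so that $\mathcal X$ is a topological fibre bundle over it. For rational classes $\gamma$ on $Y$ and $\zeta$ on $B$, the classes
$$
\sigma_t(\gamma,\zeta):=g\gamma+i_*\zeta\in H_m(X_t;\bQ)
$$
form a flat section over $\Lambda^0$. Let $C\subseteq X=X_{t_0}$ be a subvariety of dimension $r$. By Theorem \ref{thma}, (b), we have $[C]=\sigma_{t_0}(\gamma,\zeta)$ for some $\gamma$ and $\zeta$.

We spread $C$ out, following Moishezon \cite{Moi}. Since $t_0$ is very general, $C$ belongs to a flat family of subschemes $C_s\subseteq X_{t(s)}$, parametrized by an irreducible variety $S$ dominating $\Lambda^0$. The classes $[C_s]$ also form a flat section, so $[C_s]=\sigma_{t(s)}(\gamma,\zeta)$ for every $s$. Restrict the family to a subvariety of $S$ which is generically finite of degree $k>0$ over $\Lambda$. Pushing forward gives a cycle on $\mathcal X$ whose restriction to a general fibre $X_t$ has class $k\sigma_t(\gamma,\zeta)$.

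Now $\mathcal X\backslash(B\times\Lambda)$ is a projective bundle over $U$. Hence $A_*(\mathcal X)$ is generated by cycles on $B\times\Lambda$ and by the classes $h^i\cdot\mathcal X\cdot(T\times\Lambda)$, where $T\subseteq Y$ is a subvariety and $h$ is the hyperplane class of $\Lambda$ (\cite{Fulton}, Proposition 1.8 and Theorem 3.3). On $X_t$ the former restrict to cycles on $B$. The latter restrict to $X_t\cdot T$ if $i=0$, and to zero if $i>0$. So $k\sigma_t(\gamma,\zeta)=\sigma_t(\gamma',\zeta')$ with $\gamma'$ and $\zeta'$ algebraic. By flatness this equality also holds at $t_0$. Since $NS_r(X)$ is finitely generated, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The system $\Lambda$ has base locus $Z$ and is small outside it. By the Lefschetz Hyperplane Theorem, $H_{m+2}(Y)\cong H^m(Y;\bZ)$ is freely generated by $H^r$. So an $(r+1)$-dimensional component $T$ of $Z_{\rm red}$ has class $(\deg T/\deg Y)H^r$ in $Y$, while $g[T]=d\,H\cap[T]$ in $H_m(Z)$. All three assertions now follow from Theorem \ref{thm2} with $B=W=Z_{\rm red}$.
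\end{proof}

\begin{remark}\label{sing}
In Theorem \ref{thm1}, if $Z$ has a component $T$ of dimension $z\geq r+1$, then $\dim{\rm Sing}\,X\geq 2z-2r-1$. Indeed the differential $\ic_{Z,Y}(\delta)\to\Omega_Y(\delta)|_T$ has generic rank $c\leq 2r+1-z$. On a suitable blowing-up of $T$ its image is a globally generated vector bundle $E$. The differential of the equation of $X$ is a section of $E(H)$, and $c_c(E(H))\cdot H^{z-c}\geq H^z>0$. So the zeros of this section map onto a subset of ${\rm Sing}\,X$ of dimension at least $z-c$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that $Y$ is not one of the listed varieties. Then the primitive cohomology of a smooth hyperplane section $H$ is not of type $(r,r)$, since the only even-dimensional smooth complete intersections of positive dimension for which it has that type are linear spaces, quadrics, intersections of two quadrics and cubic surfaces (\cite{SGA}, XI). Fix $G\in|H^0(Y,\ic_{Z,Y}(d-1))|$. The set $U:=Y\backslash G$ is good for both $|H|$ and $\Lambda$. By Lemma \ref{crit}, (b), a general $H$ is indefinite in $U$. Hence so is $G+H\in\Lambda$, and $\Lambda$ is not exceptional.

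Now let $\Lambda$ be exceptional with $d\geq\delta+2$, and put $M:=|H^0(Y,\ic_{Z,Y}(d-2))|$. This system has no fixed component, so its general member is reduced. By Proposition \ref{quad}, this member is a union of linear spaces. As ${\rm Pic}\,Y=\bZ H$, we get $Y=\Ps^{2r+1}$.

If $d-2\geq2$, the general member of $M$ is reducible, so by Bertini's theorem $M$ maps $Y$ to a curve. The components of the general fibres form a one-parameter family of hyperplanes, with exactly one through a general point. This family is therefore a line in the dual space. So the elements of $M$ are polynomials in two fixed linear forms. This forces $d-2=\delta$, since otherwise $M$ would contain a multiple of every linear form.

If $d-2=1$, then $\delta=1$. It remains to exclude the case where $r\geq2$ and $M$ contains three independent linear forms $x_0,x_1,x_2$. Apply Lemma \ref{susp} to the member $x_0q$, with $q$ a general quadratic form. On the smooth quadric $\{x_0=q=0\}$, the restricted system satisfies the hypothesis of Proposition \ref{quad} for the pencil spanned by $x_1$ and $x_2$. So $\Lambda$ is not exceptional, a contradiction.
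\end{proof}

The last proof uses a Pfister quadric to kill a cohomology class, an idea of Colliot-Th\'el\`ene and Ojanguren \cite{CO}. For the link between classes of degree three and cycles of codimension two, compare \cite{CV}.

\begin{proof}[Proof of Theorem \ref{thm4}]
\emph{The set $B$.} On $\Ps^8$, with coordinates $x_i,y_i,z_i$ for $0\leq i\leq2$, put
$$
q_0:=\textstyle\sum x_i^2,\qquad q_1:=\sum x_iy_i,\qquad q_2:=\sum x_iz_i.
$$
On the complement of these quadrics consider the hyperplane class $h$ and the integral classes $e_1,e_2$ of degree one defined by the units $q_1/q_0$ and $q_2/q_0$. Let $u$ be the class modulo $2$ of the double cover $w^2=q_0$. The integral Bockstein of $u$ is $h$, so that of $\eta:=ue_1e_2$ is $\beta:=he_1e_2$.

The complement contains $\bR\Ps^2\times S^1\times S^1$, as the set of points $(x:\lambda x:\mu x)$ with $x$ real and $|\lambda|=|\mu|=1$. There $h$ restricts to the generator of $H^2(\bR\Ps^2;\bZ)$, so $\beta\neq0$ and $h^2=0$. Thus $\beta$ is not a multiple of $h^2$ on the complement. Restrict everything to a general $\Ps^5\subset \Ps^8$, and put $B:=\{q_0q_1q_2=0\}$ and $U:=\Ps^5\backslash B$. A general hyperplane section of a smooth quasi-projective variety of dimension at least five induces an injection on integral $H^4$ (\cite{GM}, II.1.2). Hence
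\begin{equation}\label{beta}
\beta\notin\bZ h^2\subseteq H^4(U;\bZ).
\end{equation}

\emph{The system $\Lambda$.} For $S\subseteq\{0,1,2\}$ put $q_S:=\prod_{i\in S}q_i$, and let $w_S$ be a general form of degree $6-|S|$. Let $\Lambda$ be spanned by the eight forms $q_Sw_S^2$. The $w_S$ have no common zero, so $\Lambda$ has no base point in $U$. At two distinct points of $U$ the sixteen values of the $w_S$ can be prescribed freely. Proportionality of the two resulting vectors $(q_Sw_S^2)_S\in\bC^8$ is therefore a condition of codimension $7$ on the $w_S$. So the set in (\ref{small}) has dimension at most $10-7=3$, and $\Lambda$ is small outside $B$.

The base ideal of $\Lambda$ locally contains $q_0q_1q_2$. On a resolution $\tY\to\Ps^5$ of $\varphi$, the fixed part of $\Lambda$ is thus contained in the pull-back of $B$. Hence $\tX-6H$ is linearly equivalent to an effective divisor, and so is $K_{\tY}+6H$. By Lemma \ref{crit}, (a), $\Lambda$ is not exceptional.

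\emph{The extra cycle.} A general $X\in\Lambda$ has equation $\sum t_Sq_Sw_S^2=0$, with $t_S\in\bC^*$. Put $a_i:=q_i/\ell^2\in\bC(X^\circ)$, where $\ell$ is a linear form. Since $-1$ and the $t_S$ are squares, the equation says that the Pfister form $\langle\langle a_0,a_1,a_2\rangle\rangle$ is isotropic over $\bC(X^\circ)$. The symbol of an isotropic Pfister form is zero \cite{EL}, so $(a_0)(a_1)(a_2)=0$ in $H^3(\bC(X^\circ);\bZ/2)$. As $(a_0)(a_0)=0$, this symbol is the restriction of $\eta$.

Thus $\eta|_{X^\circ}$ vanishes outside a divisor $D\subset X^\circ$, and comes from $H_5(D;\bZ/2)$. Taking Bocksteins, $\beta|_{X^\circ}$ comes from a torsion class of $H_4(D)$, which is algebraic by Lemma \ref{div}. Taking closures gives a class $\alpha\in NS_2(X)$ with $\alpha|_{X^\circ}=\beta|_{X^\circ}$. By (\ref{beta}) and Lemma \ref{lef}, (a), this restriction is not a multiple of $h^2$. On the other hand, every element of $\bZ H_X^2+i_*H_4(X\cap B)$ restricts to such a multiple. This proves the first assertion.

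The system $B+\Lambda$ has base locus $B$, and the same $U$, $X^\circ$ and $V$ as $\Lambda$. So the same class $\alpha$ proves the second assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} J. Brevik, S. Nollet, \emph{Noether-Lefschetz theorem with base locus}, Int. Math. Res. Not. (2011), 1220--1244.

\bibitem{Bry} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986).

\bibitem{CDK} E. Cattani, P. Deligne, A. Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. 8 (1995).

\bibitem{CO} J.-L. Colliot-Th\'el\`ene, M. Ojanguren, \emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford}, Invent. Math. 97 (1989).

\bibitem{CV} J.-L. Colliot-Th\'el\`ene, C. Voisin, \emph{Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere}, Duke Math. J. 161 (2012).

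\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES 40 (1971) and 44 (1974).

\bibitem{SGA} P. Deligne, N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II)}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem{DGF1} V. Di Gennaro, D. Franco, \emph{Monodromy of a family of hypersurfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009); arXiv:0803.1627.

\bibitem{DGF2} V. Di Gennaro, D. Franco, \emph{Noether-Lefschetz theory and N\'eron-Severi group}, arXiv:0904.4659.

\bibitem{DGF3} V. Di Gennaro, D. Franco, \emph{Noether-Lefschetz theory with base locus}, arXiv:1205.4528.

\bibitem{DGF4} V. Di Gennaro, D. Franco, \emph{N\'eron-Severi group of a general hypersurface}, arXiv:1506.07426.

\bibitem{Dimca} A. Dimca, \emph{Sheaves in Topology}, Springer, 2004.

\bibitem{EL} R. Elman, T. Y. Lam, \emph{Pfister forms and $K$-theory of fields}, J. Algebra 23 (1972).

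\bibitem{Fulton} W. Fulton, \emph{Intersection Theory}, Springer, 1984.

\bibitem{GM} M. Goresky, R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem{Ji} L. Ji, \emph{The Noether-Lefschetz theorem in arbitrary characteristic}, arXiv:2107.12962.

\bibitem{Lopez} A. F. Lopez, \emph{Noether-Lefschetz theory and the Picard group of projective surfaces}, Mem. Amer. Math. Soc. 89 (1991), no. 438.

\bibitem{Moi} B. Moishezon, \emph{Algebraic homology classes on algebraic varieties}, Math. USSR Izv. 1 (1967).

\bibitem{OS} A. Otwinowska, M. Saito, \emph{Monodromy of a family of hypersurfaces containing a given subvariety}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005).

\bibitem{PS} C. Peters, J. Steenbrink, \emph{Mixed Hodge Structures}, Springer, 2008.

\bibitem{RS} G. V. Ravindra, V. Srinivas, \emph{The Noether-Lefschetz theorem for the divisor class group}, J. Algebra 322 (2009), 3373--3391.

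\bibitem{Voisin} C. Voisin, \emph{The generalized Hodge and Bloch conjectures are equivalent for general complete intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\end{thebibliography}

\end{document}
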